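\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\SL}{SL_2(\mathbb R)}
\newcommand{\MLDO}{\mathsf{MLDO}}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\begin{document}

\title[Modular differential operators and linear functions]
{Modular Linear Differential Operators\\ and Powers of Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagatomo, Sakai and Zagier proved that every modular linear differential operator on the full
modular group is a linear combination of Rankin-Cohen brackets and a Kaneko-Koike operator.
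We give a short proof of this theorem in all weights, including the modularity of both families of
operators. The brackets are checked on powers of linear functions by the binomial theorem, and the
Kaneko-Koike operator is a limit of brackets with powers of the Dedekind eta function.
We also obtain short proofs of the explicit form of the expansion, of its extension to other
lattices, and of the two isomorphisms between modular differential operators and quasimodular forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}
\setlength{\parskip}{3pt}

\section{Introduction}\label{intro}

A modular linear differential operator (MLDO) is a differential operator on the upper half-plane
that intertwines the actions of a modular group in two weights. Such operators occur in the study of
supersingular elliptic curves, of extremal quasimodular forms, and of characters of vertex operator
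algebras. They were classified by Nagatomo, Sakai and Zagier \cite[Theorem~2]{NSZ}: on $SL_2(\ZZ)$,
each of them is uniquely a sum of Rankin-Cohen brackets with modular forms of positive weight and
a multiple of a Kaneko-Koike operator.

The last step of their proof is a brief induction on the order, which we keep. The work lies in showing
that the operators subtracted in this induction are modular. In \cite{NSZ} this uses the
transformation law of all higher derivatives, the Cohen-Kuznetsov generating series, and a second
series in weight~$0$ with its own transformation law. Non-positive integral weights, for which the
first series is undefined, need separate attention. We replace all of this by the fact that a
differential operator is determined by its values on the functions $(c\tau+d)^{-k}$. It gives:
\begin{itemize}
\item the modularity of the Rankin-Cohen brackets, from the binomial theorem;
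\item the modularity of the Kaneko-Koike operator, as the limit of the bracket with $\eta^{2\ell}$
when the weight $\ell$ tends to~$0$;
\item the correspondence with quasimodular forms, because in positive integral weight an operator is
modular as soon as it transforms correctly on the constant function~$1$.
\end{itemize}
The transformation law of higher derivatives, generating series and Lie algebras are not needed.
The first item uses a classical device, whose sources are given in Section~\ref{brackets}. We have not
seen the other two arguments elsewhere.

Sections~\ref{basics}--\ref{structure} contain the whole proof of the classification. The remaining
sections are not needed for it. They treat its refinements: the explicit coefficients
\cite[Theorems~6 and~7]{NSZ}, the isomorphism with quasimodular forms \cite[Theorem~8]{NSZ},
cocompact lattices, and the second isomorphism \cite[Theorem~13]{NSZ}, which turns out to be the
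adjoint of the first. The results of \cite{NSZ} on higher Serre derivatives and on the Bergman
integral are not discussed. All numbering refers to the arXiv version of that paper.

\section{Notation and basic definitions}\label{basics}

We write $Df=f'=(2\pi i)^{-1}df/d\tau$ for functions on the upper half-plane $\HH$, and
$(x)_n=x(x+1)\cdots(x+n-1)$. An \emph{operator} is a finite sum
\begin{equation}\label{L}
L=\sum_{r=0}^n a_rD^r
\end{equation}
with coefficients holomorphic in $\HH$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ and $k\in\CC$ put
$j=j_\gamma=c\tau+d$ and $f|_k\gamma=j^{-k}\cdot(f\circ\gamma)$, using the principal logarithm.
This is a right action if $k\in\ZZ$. The chain rule reads
\begin{equation}\label{chain}
D(f\circ\gamma)=(Df)|_2\gamma .
\end{equation}

Let $\Gamma\subset\SL$ be a lattice, that is, a discrete subgroup of finite covolume. The main case is
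$\Gamma_1=SL_2(\ZZ)$. To express holomorphy at the cusps we use the ring $\OO$ of holomorphic functions
of moderate growth, meaning those bounded by a constant times a power of $(1+|\tau|^2)/\Im\tau$. It is
closed under $D$ by Cauchy's estimate. (For $\Gamma_1$ the proofs work equally well with the ring of
holomorphic functions of $q=e^{2\pi i\tau}$ in the unit disc.) For $\ell\in\ZZ$, the space $M_\ell(\Gamma)$ of
modular forms consists of the $g\in\OO$ with $g|_\ell\gamma=g$ for all $\gamma\in\Gamma$. As is well known,
it is $0$ for $\ell<0$ and $\CC$ for $\ell=0$.

Let $k\in\CC$ and $K\in\ZZ$. An \emph{MLDO of weight $K$ and type $(k,k+K)$} on $\Gamma$ is an operator
with coefficients in $\OO$ such that
\begin{equation}\label{mod}
L(f|_k\gamma)=L(f)|_{k+K}\gamma
\end{equation}
for all holomorphic $f$ and all $\gamma\in\Gamma$. (On $\Gamma_1$ nothing is lost by taking $K$ integral,
as $\gamma=-1$ shows.) Those of order at most $n$ form the space $\MLDO^{(\le n)}_{k,k+K}(\Gamma)$.

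Following \cite{NSZ}, we call $\E\in\OO$ a \emph{splitting} for $\Gamma$ if
\begin{equation}\label{split}
\E|_2\gamma=\E+j'/j\qquad(\gamma\in\Gamma).
\end{equation}
For $\Gamma_1$ we take $\E=E_2/12$, where $E_2=1-24\sum_{m\ge1}mq^m/(1-q^m)$. Then \eqref{split} is the
classical transformation law of $E_2$.

\section{Rankin-Cohen brackets and the Kaneko-Koike operator}\label{brackets}

By a \emph{linear function} we mean $u=u_1\tau+u_0$ with $(u_1,u_0)$ real and non-zero. Since
$D^r(u^{-k})=(k)_r(-u'/u)^ru^{-k}$, the operator \eqref{L} satisfies
\begin{equation}\label{test}
L(u^{-k})=u^{-k}\sum_{r=0}^n(k)_r\,a_r\,(-u'/u)^r .
\end{equation}

\begin{lemma}\label{lem}
Let $L_1,L_2$ be operators, $k>0$ and $m$ integers, and $\gamma\in\SL$. Suppose that
$L_1(f|_k\gamma)=L_2(f)|_m\gamma$ holds for $f=u^{-k}$, for infinitely many pairwise non-proportional
linear functions $u$. Then it holds for all holomorphic $f$.
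\end{lemma}

\begin{proof}
By the chain rule, $L(f)=L_1(f|_k\gamma)|_m\gamma^{-1}-L_2(f)$ is an operator of the form \eqref{L}.
Non-proportional functions $u$ give different values of $u'/u$ at each $\tau\in\HH$. So by \eqref{test}
the polynomial $\sum(k)_ra_r(\tau)X^r$ has infinitely many roots, and $L=0$.
\end{proof}

The \emph{Rankin-Cohen bracket} of holomorphic functions $g,f$ in weights $\ell,k$ is
\[
[g,f]_n^{(\ell,k)}=\sum_{s=0}^n(-1)^s\binom{n+\ell-1}{n-s}\binom{n+k-1}{s}D^sg\;D^{n-s}f .
\]
For $\ell>0$ it equals $\frac{(\ell)_n}{n!}R^n_{g,k}(f)$, where
\begin{equation}\label{R}
R^n_{g,k}=\sum_{s=0}^n(-1)^s\binom ns(k+n-s)_s\;g\up s\,D^{n-s},
\qquad g\up s=\frac{D^sg}{(\ell)_s}\,.
\end{equation}
The $g\up s$ are the modified derivatives of \cite[\S10]{NSZ}, and the weight $\ell$ given to $g$ will be
clear from the context. Notice that $R^n_{g,k}$ begins with $gD^n$ for every $k$.
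The following result is due to Cohen~\cite{Co}.

\begin{proposition}\label{RC}
For all $k,\ell\in\CC$, all $\gamma\in\SL$ and all holomorphic $f,g$,
\begin{equation}\label{cov}
\bigl[g|_\ell\gamma,\,f|_k\gamma\bigr]_n^{(\ell,k)}=[g,f]_n^{(\ell,k)}\big|_{k+\ell+2n}\gamma .
\end{equation}
\end{proposition}

\begin{proof}
After multiplication by $j^{k+\ell}$, the value of each side at a given point is a polynomial in $k$
and $\ell$. We may therefore assume that $k$ and $\ell$ are positive integers. Take $f=u^{-k}$ and
$g=v^{-\ell}$ with $u,v$ linear. Then $g\up s=(-v'/v)^sg$ and
$(k+n-s)_sD^{n-s}f=(k)_n(-u'/u)^{n-s}f$, so \eqref{R} and the binomial theorem give
\[
\bigl[v^{-\ell},u^{-k}\bigr]_n^{(\ell,k)}
=\frac{(k)_n(\ell)_n}{n!}\;\frac{(uv'-u'v)^n}{u^{k+n}\,v^{\ell+n}}\,.
\]
Slashing $f$ and $g$ by $\gamma$ replaces $u,v$ by the linear functions $u|_{-1}\gamma$, $v|_{-1}\gamma$,
whose coefficient rows are $(u_1,u_0)\gamma$ and $(v_1,v_0)\gamma$. The constant
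$uv'-u'v=(u_0v_1-u_1v_0)/2\pi i$ is unchanged because $\det\gamma=1$. Hence \eqref{cov} holds for these
$f$ and $g$. Now apply Lemma~\ref{lem}, first in $f$ with $g=v^{-\ell}$ fixed, and then in $g$ with $f$ arbitrary.
\end{proof}

Evaluation on powers of linear forms is the idea of the symbolic method for transvectants in
invariant theory; see \cite{Ol}, and \cite{OS} for the link with Rankin-Cohen brackets. In analytic form,
with coherent states and continuation in the weights, it is used by Clerc \cite[\S3]{Cl}. Many other
proofs of \eqref{cov} are known, for example by lowest weight vectors (see the survey \cite{KP2}), by a
double contour integral \cite{KP1}, and by vector-valued modular forms \cite{MZ}.

Now suppose that $\Gamma$ has a splitting $\E$. The \emph{Kaneko-Koike operator} \cite{KK} is
defined by $\Theta_k^0=1$ and\footnote{In \cite[\S5]{NSZ} the two arguments of this bracket are
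printed in the opposite order, which changes its sign for even $n$. The order used here is the one that
agrees with Theorem~9 of that paper.}
\[
\Theta_k^n(f)=D^nf-(k+n-1)\,[\E,f]_{n-1}^{(2,k)}\qquad(n\ge1).
\]
Thus $\Theta^1_k=D-k\E$ is the Serre derivative, and $\Theta^2_k=D^2-2(k+1)\E D+k(k+1)\E'$ is the
operator of Kaneko and Zagier \cite{KZ}. Since $(k+n-1)\binom{n+k-2}{s-1}=(k+n-s)_s/(s-1)!$, the operator
$\Theta_k^n$ is exactly the sum in \eqref{R} with $g\up s$ replaced by
\begin{equation}\label{one}
1\up0=1,\qquad 1\up s=\frac{D^{s-1}\E}{(s-1)!}\quad(s\ge1).
\end{equation}
In \cite{Dai} and \cite{NSZ} the expressions \eqref{one} enter through a generating series attached to
the constant $1$. We observe that they are limits of modified derivatives in positive weight.

\begin{proposition}\label{KK}
For every $k\in\CC$, the operator $\Theta_k^n$ is an MLDO of type $(k,k+2n)$ on $\Gamma$.
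\end{proposition}

\begin{proof}
Choose a holomorphic $\phi$ with $\phi'=\E$, and for $\ell>0$ give $g=e^{\ell\phi}$ the weight $\ell$.
(For $\Gamma_1$ one can take $g=\eta^{2\ell}$.) Let $\gamma\in\Gamma$. By \eqref{chain} and \eqref{split},
$\phi\circ\gamma=\phi+\log j+C$ for some constant $C$. So $g|_\ell\gamma=e^{\ell C}g$, and \eqref{cov} becomes
\[
e^{\ell C}\,R^n_{g,k}(f|_k\gamma)=R^n_{g,k}(f)\big|_{k+\ell+2n}\gamma .
\]
Let $\ell\to0$. Then $g\to1$ locally uniformly, and for $s\ge1$
\[
g\up s=\frac{D^{s-1}(\E g)}{(\ell+1)_{s-1}}\;\longrightarrow\;\frac{D^{s-1}\E}{(s-1)!}=1\up s .
\]
Hence $R^n_{g,k}\to\Theta^n_k$ coefficient by coefficient, and the limit of the identity above is \eqref{mod}.
The coefficients of $\Theta^n_k$ lie in $\OO$ because $\E$ does.
\end{proof}

For $n=1$ no limit is needed, and one recovers the familiar description of the Serre derivative as a
bracket with $\Delta=\eta^{24}$ (see for instance \cite{DR}).

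\section{The structure theorem}\label{structure}

For a constant $g$ of weight $0$ we put $R^n_{g,k}=g\,\Theta^n_k$, in accordance with \eqref{one}.
We can now prove the theorem of Nagatomo, Sakai and Zagier.

\begin{theorem}\label{main}
Let $\Gamma$ be $SL_2(\ZZ)$, or any lattice with a splitting. For all $k\in\CC$, $K\in\ZZ$ and $n\ge0$, the map
\[
\bigoplus_{0\le r\le\min(n,K/2)}M_{K-2r}(\Gamma)\;\longrightarrow\;\MLDO^{(\le n)}_{k,k+K}(\Gamma),
\qquad(g_r)_r\longmapsto\sum_rR^r_{g_r,k}\,,
\]
is an isomorphism. In other words, a non-zero MLDO of weight $K$ has order at most $K/2$, and it is uniquely
a sum of Rankin-Cohen brackets with modular forms of positive weight plus, when its order is $K/2$,
a multiple of $\Theta_k^{K/2}$.
\end{theorem}

\begin{corollary*}
For every $k$, the dimension of $\MLDO^{(\le n)}_{k,k+K}(\Gamma)$ is $\sum_{r=0}^n\dim M_{K-2r}(\Gamma)$.
\end{corollary*}

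\begin{proof}
The map is well defined by Propositions~\ref{RC} and~\ref{KK}. It is injective because $R^r_{g,k}$ begins
with $gD^r$. Let $L=\sum a_rD^r$ be an MLDO of exact order $m\le n$. Take $f=(\tau-\gamma\tau_0)^m$ in
\eqref{mod} and evaluate at an arbitrary point $\tau_0$. Only the top coefficient contributes, and we get
$j^{-k-2m}a_m=j^{-k-K}\cdot(a_m\circ\gamma)$. So $a_m$ is a non-zero element of $M_{K-2m}(\Gamma)$, which
forces $m\le K/2$. The MLDO $L-R^m_{a_m,k}$ is zero or has smaller order, and surjectivity follows by
induction. The corollary is immediate.
\end{proof}

The extended Rankin-Cohen bracket of \cite{NSZ} is
$\langle g,f\rangle_r=\sum_s(-1)^s\binom rs g\up s f\up{r-s}$. When $(k)_r\ne0$ it equals
$R^r_{g,k}(f)/(k)_r$, so Theorem~\ref{main} also contains the uniform statement \cite[Theorem~10]{NSZ}.
For orders below $K/2$, decompositions of this kind also appear in the work of Cohen, Manin and
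Zagier \cite{CMZ} and in projectively equivariant symbol calculus \cite{LO}.

\section{The coefficients of the bracket expansion}\label{coeffs}

The forms $g_r$ in Theorem~\ref{main} have a closed expression, found in \cite[\S7]{NSZ}. For $L$ as in
\eqref{L} put
\begin{equation}\label{h}
h_m=h_m(L)=\sum_{s=0}^{n-m}\binom{m+s}s\frac{(k+m)_s}{(K-2m-s-1)_s}\,D^sa_{m+s}\qquad(0\le m\le n).
\end{equation}
If $2n\le K$, a denominator vanishes only when $K=2n$ and $m=n-1$. In that case we define instead
$h_{n-1}=a_{n-1}+n(k+n-1)\E a_n$.

\begin{theorem}\label{explicit}
Let $L$ be an operator \eqref{L} with coefficients in $\OO$. Assume either that $2n<K$ and $\Gamma$ is any
lattice, or that $2n=K$, $a_n=1$ and $\Gamma$ has a splitting. Then
\[
L=\sum_{m=0}^nR^m_{h_m,k}\,,
\]
where $h_m$ is given the weight $K-2m$. Moreover, $L$ is an MLDO of type $(k,k+K)$ if and only if
$h_m\in M_{K-2m}(\Gamma)$ for all $m$.
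\end{theorem}

\begin{proof}
Subtracting top terms, we can write $L$ uniquely as $\sum_{r\le n}R^r_{g_r,k}$, where $g_r\in\OO$ is given
the weight $K-2r$. The proof of Theorem~\ref{main}, which uses a splitting only for $2r=K$, shows that $L$ is
an MLDO exactly when all $g_r$ are modular. It remains to prove that $g_m=h_m$. In the exceptional case
$K=2n$, $m=n-1$, this follows by comparing coefficients of $D^{n-1}$.

In the other cases $h_m$ is given by \eqref{h} and is linear in $L$. Clearly $h_m(R^r_{g,k})$ is $0$ for
$r<m$ and $g$ for $r=m$. Let $p=r-m\ge1$ and $\ell=K-2r$. We have $D^sg\up{p-s}=(\ell+p-s)_s\,g\up p$, and
by \eqref{one} this holds for $\ell=0$, $g=1$ too. Inserting \eqref{R} into \eqref{h} therefore gives
\[
h_m(R^r_{g,k})=\binom rm(k+m)_p\;g\up p\sum_{s=0}^p(-1)^{p-s}\binom ps\frac{(\ell+p-s)_s}{(\ell+2p-1-s)_s}\,.
\]
By factoring $(\ell+p-s)_{s+p-1}$ in two ways, we see that the last quotient equals
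$(\ell+p-s)_{p-1}/(\ell+p)_{p-1}$. This is a polynomial in $s$ of degree $p-1$. The sum is its $p$th finite
difference, and so it vanishes.
\end{proof}

For $2n<K$ this is \cite[Theorem~6]{NSZ}. The proof there also uses finite differences, but it needs in
addition the transformation laws of all $D^sa_r$ and a separate inversion formula. For $2n=K$ and
$\Gamma=\Gamma_1$ an MLDO has $h_{n-1}\in M_2(\Gamma_1)=0$, and we obtain \cite[Theorem~7]{NSZ}.

\section{Quasimodular forms and the constant function}\label{quasi}

From now on $\Gamma$ is any lattice. The orbit $\Gamma\infty$ is infinite, since otherwise a subgroup of
finite index would be upper triangular, which is impossible for a lattice. Thus infinitely many of the
linear functions $j_\alpha$ with $\alpha\in\Gamma$ are pairwise non-proportional.

\begin{proposition}\label{const}
Let $k$ be a positive integer. If an operator $L$ satisfies \eqref{mod} for $f=1$ and all $\gamma\in\Gamma$,
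then it satisfies \eqref{mod} for all $f$ and all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
For $\alpha,\gamma\in\Gamma$ and $f=1|_k\alpha=j_\alpha^{-k}$, both sides of \eqref{mod} equal
$L(1)|_{k+K}\alpha\gamma$. Apply Lemma~\ref{lem}.
\end{proof}

Recall that $F\in\OO$ is a \emph{quasimodular form} of weight $K$ and depth at most $n$ if there are
$F_0,\dots,F_n\in\OO$ with
\begin{equation}\label{qm}
F|_K\gamma=\sum_{r=0}^nF_r\,(j'/j)^r\qquad(\gamma\in\Gamma).
\end{equation}
These forms make up the space $\widetilde M_K^{(\le n)}(\Gamma)$. The $F_r$ are unique, since $j'/j$ takes
infinitely many values at each point, and $F_0=F$. (In \cite{NSZ} and \cite[\S5.3]{Z}, $F_r$ is written
$\delta^rF/r!$.) The hypothesis of Proposition~\ref{const} is an equation of just this shape, and this
yields \cite[Theorem~8]{NSZ}.

\begin{theorem}\label{iso1}
Let $k\in\CC$ with $(k)_n\ne0$. Then $L\mapsto L(1)$ is an isomorphism from
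$\MLDO^{(\le n)}_{k,k+K}(\Gamma)$ to $\widetilde M_K^{(\le n)}(\Gamma)$, with inverse
\[
F\longmapsto L_{F,k}=\sum_{r=0}^n\frac{(-1)^r}{(k)_r}\,F_r\,D^r .
\]
It takes order to depth and commutes with multiplication by modular forms.
\end{theorem}

\begin{proof}
By \eqref{test} with $u=j$, equation \eqref{mod} for $f=1$ says that
\[
a_0|_K\gamma=\sum_{r=0}^n(-1)^r(k)_r\,a_r\,(j'/j)^r .
\]
This holds for all $\gamma\in\Gamma$ exactly when $F=a_0=L(1)$ is quasimodular and $L=L_{F,k}$. It remains to
see that $L_{F,k}$ satisfies \eqref{mod} for all $f$. For positive integers $k$ this is
Proposition~\ref{const}. The other $k$ follow, because both sides become polynomials in $k$ after
multiplication by $(k)_n\,j^k$. The last assertion is clear from the two formulas.
\end{proof}

Since $R^r_{g,k}(1)=(-1)^r(k)_r\,g\up r$, Theorems~\ref{main} and~\ref{iso1} together give the known
decomposition of a quasimodular form of positive weight into derivatives of modular forms and of $\E$.
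Differential operators on modular forms were also attached to quasimodular forms by Lee \cite{Lee}.

\section{Lattices without a splitting}\label{cocompact}

The lattices without a splitting are known to be the cocompact ones (see \cite[\S12]{NSZ}), although
we do not need this fact. For them the proof of Theorem~\ref{main} can break down only at operators of
order $r=K/2\ge1$, whose top coefficient is constant. The next result settles this case.

\begin{proposition}\label{nosplit}
Suppose that $\Gamma$ has no splitting, and let $r\ge1$. A monic MLDO of order $r$ and type $(k,k+2r)$
exists if and only if $k=1-r$, and then $D^r$ is one.
\end{proposition}

\begin{proof}
By \eqref{chain}, equation \eqref{mod} with $K=2r$ is the identity of operators
$L=j^{-k-2r}\sum_s(a_s\circ\gamma)\,(j^2D)^s\circ j^k$. If $a_r=1$, the coefficients of $D^{r-1}$ give
\[
a_{r-1}=a_{r-1}|_2\gamma+r(k+r-1)\,j'/j .
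\]
So $-a_{r-1}/\bigl(r(k+r-1)\bigr)$ is a splitting unless $k=1-r$. Conversely,
$[g,f]_r^{(1,1-r)}=g\,D^rf$ for every $g$. Hence \eqref{cov} with $g=1$ gives Bol's identity
$D^r(f|_{1-r}\gamma)=(D^rf)|_{1+r}\gamma$.
\end{proof}

Thus Theorem~\ref{main} holds for these lattices with one change, as noted in \cite[\S12]{NSZ}.
When $K=2r>0$, the summand $M_0(\Gamma)$ is omitted if $k\ne1-r$, and it is mapped to $\CC D^r$ if $k=1-r$.

\section{Adjoint operators and the second isomorphism}\label{adjoint}

A second isomorphism between quasimodular forms and MLDOs is constructed in \cite[Theorem~13]{NSZ} from
the projection of an $\mathfrak{sl}_2$-module onto its primitive part. We deduce it from
Theorem~\ref{iso1} by passing to the formal adjoint $L^*(f)=\sum_r(-D)^r(a_rf)$.

\begin{theorem}\label{iso2}
For every lattice $\Gamma$ and every positive integer $k$, the formula
\[
\mathbf L_{F,k}(f)=\sum_{0\le r\le K/2}\frac{(-1)^r\,D^r(F_rf)}{(k+K-r-1)_r}
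\]
defines an isomorphism $F\mapsto\mathbf L_{F,k}$ from $\widetilde M_K^{(\le n)}(\Gamma)$ to
$\MLDO^{(\le n)}_{k,k+K}(\Gamma)$ that takes depth to order. Here $F_r=0$ for $r>n$.
\end{theorem}

\begin{proof}
Orders are at most $K/2$ by the top coefficient argument of Section~\ref{structure}, and so are depths by
Theorem~\ref{iso1}. We may therefore assume $2n\le K$. Put $\kappa=2-k-K$. Then
$(\kappa)_r=(-1)^r(k+K-r-1)_r\ne0$ for $r\le n$, and
\[
\mathbf L_{F,k}=(L_{F,\kappa})^* .
\]
The adjoint is an involution that preserves the order and keeps the coefficients in $\OO$. By
Theorem~\ref{iso1} it is enough to show that, for any integers $k,\kappa$ with $k+\kappa+K=2$, it takes an
MLDO $L$ of type $(\kappa,\kappa+K)$ to one of type $(k,k+K)$.

Write $\equiv$ for equality modulo derivatives of meromorphic functions. By \eqref{chain} this relation
is preserved by $|_2\gamma$, and integration by parts gives $fL(\psi)\equiv\psi L^*(f)$. Equation
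\eqref{mod} is an identity of differential operators, so it applies to meromorphic $\psi$ too. Hence
\[
(\psi|_\kappa\gamma)\,L^*(f|_k\gamma)\equiv(f|_k\gamma)\,L(\psi|_\kappa\gamma)
=\bigl(fL(\psi)\bigr)\big|_2\gamma
\equiv(\psi|_\kappa\gamma)\,\bigl(L^*(f)|_{k+K}\gamma\bigr).
\]
Take $\psi=1/(\tau-\gamma\tau_0)$, so that $\psi|_\kappa\gamma$ has a simple pole at $\tau_0$. Comparing
residues there shows that $L^*(f|_k\gamma)$ and $L^*(f)|_{k+K}\gamma$ agree at the arbitrary point $\tau_0$.
\end{proof}

\end{document}
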